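\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\SO{\mathsf{SO}}
\def\so{\mathsf{so}}
\def\Ad{\mathrm{Ad}}
\def\tr{\mathrm{Tr}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fb{\bar{\mathfrak{n}}}
\def\fs{\mathfrak{s}}
\def\fp{\mathfrak{p}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Does the topological limit of gravity have $\kappa$-Poincar\'e symmetry?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study the zero order of the expansion of four dimensional gravity around BF theory, which is $\SO(4,1)$ Chern--Simons theory with particles as punctures. Kowalski-Glikman and Starodubtsev conjectured that its flat limit has $\kappa$-Poincar\'e symmetry, but their later calculation produced undeformed particles. We prove the conjecture for the Poisson algebra of the theory, for any number of particles with any spins. The deformation scale is $\kappa=2/(\beta\ell)$, where $\beta$ is the coupling of the topological theory and $\ell$ is the de Sitter radius. We first find real variables in which the particles decouple exactly, up to a term involving only rotations. For $\beta\to0$ at fixed $\kappa$ their brackets become the $\kappa$-Poincar\'e algebra, the product of holonomies becomes its coproduct, and gauge transformations become the deformed symmetry. Then we prove a converse: every generic family of states of massive particles whose spins stay finite is of this form. Formal quantization of Weyl type does not correct the limiting commutators of observables at most linear in angular momenta. Keeping $\kappa$ finite requires $\beta\propto\sqrt\Lambda$. At fixed Newton constant, $\kappa$ is at least of the order of the mass of the largest de Sitter black hole.
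\end{abstract}

\newpage

\section{Introduction}

In $2+1$ dimensional gravity the momentum of a point particle is measured by the holonomy around it. Momenta therefore take values in a group, and they are composed by group multiplication \cite{3d}. This is the best understood example of gravity deforming relativistic kinematics. Even there it is a delicate question whether the deformation is the $\kappa$-Poincar\'e algebra \cite{LNRT,MR} used in Doubly Special Relativity. The answer depends on the bilinear form in the action and on reality conditions \cite{MS,3dkappa}.

In four dimensions gravity has local degrees of freedom, and one needs an approximation which switches them off. Such an approximation is provided by the expansion around BF theory \cite{FS,FKS}. Kowalski-Glikman and Starodubtsev \cite{KS1} argued that its zero order is $\SO(4,1)$ Chern--Simons theory on the boundary of space. They noticed that the variables conjugate to particle positions should form de Sitter space, and conjectured that the $\kappa$-Poincar\'e algebra emerges for $\Lambda\to0$.

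To our knowledge this conjecture has remained open. The earlier argument of \cite{ASS} postulates a quantum de Sitter symmetry together with a renormalization of its generators. The construction of \cite{GLO} concerns perturbations of a group field theory, rather than these particles. The direct calculation was made in \cite{KS2}, and at leading order in $1/\ell$ it gave ordinary, undeformed particles.

There are two obstacles on the way to a positive result. The first is reality. The usual route from Chern--Simons theory to deformed symmetries \cite{FR,AM} needs a classical $r$-matrix. The four dimensional $\kappa$-(anti-)de Sitter $r$-matrix contains a term $\sqrt{-\Lambda}\,J_1\wedge J_2$, which is imaginary for $\Lambda>0$ \cite{BGH}. The second is that the bracket between different particles diverges in the limit which keeps $\kappa$ finite. A similar degeneration was met in three dimensions in \cite{MS}.

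In this paper we remove both obstacles by one real change of variables, and derive the $\kappa$-Poincar\'e algebra and coproduct from the Chern--Simons bracket. We also show that the resulting limit is forced by the requirement that spins remain finite.

Several ingredients are borrowed. The change of variables is modelled on the decoupling transformation of Alekseev and Malkin \cite{AM}. Gauss decompositions with a non-abelian middle factor were used for moduli spaces by Boalch \cite{Boalch}. Holonomies which are products of two involutions were studied, for compact groups, by Schaffhauser \cite{Sch}. The algebraic contraction of quantum $\so(3,2)$ to $\kappa$-Poincar\'e is due to \cite{LNRT}. What is new is the flat limit of the real $\SO(4,1)$ theory with particles, and its uniqueness.

In section 2 we recall the zero order theory and its Poisson bracket.

In section 3 we decouple the particles. This step is exact and holds for any $\beta$.

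In section 4 we take the flat limit and obtain the $\kappa$-Poincar\'e algebra, its coproduct and its Casimirs.

In section 5 we prove the converse, and explain why the limit comes with an ordering of the particles.

In section 6 we consider quantum commutators and the physical size of $\kappa$. Section 7 lists the problems which remain.

\section{Zero order theory and its Poisson bracket}

In the formulation of \cite{FS,FKS} gravity with $\Lambda=3/\ell^2$ is an $\SO(4,1)$ BF theory with two additional terms quadratic in $B$. In the conventions of \cite{KS1} their coefficients are
\begin{equation}\label{ab}
\alpha=\frac{G_N}{\ell^2}\,\frac1{1+\gamma^2},\qquad
\beta=\frac{G_N}{\ell^2}\,\frac\gamma{1+\gamma^2},
\end{equation}
where $\gamma$ is the Immirzi parameter. The $\alpha$ term breaks the gauge symmetry and is treated as a perturbation. Without it each particle is the end of a Dirac string, whose flux is $\beta$ times the charge of the particle. According to \cite{KS1,KS2} the theory then reduces to Chern--Simons theory on the boundary sphere, with one puncture for each string. We take this as the definition of the zero order theory, and assume $\beta>0$.

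Let $V=\mathbb R^5$ have signature $(-++++)$ and basis $e_0,\dots,e_4$, and let $G$ be the identity component of $\SO(4,1)$. We identify its Lie algebra with bivectors,
\[
(x\wedge y)z=x\,(y\cdot z)-y\,(x\cdot z),\qquad T_{IJ}=e_I\wedge e_J,
\]
and use the form $\la Y,Y'\ra=\frac12\tr\,YY'$. For a unit spacelike vector $X$ let $I_X$ be the reflection which reverses $X$. We put $I=I_{e_4}$ and $\sigma(M)=IMI$. The involution $\sigma$ fixes the Lorentz algebra $\so(3,1)$ and reverses the space $\fp=e_4\wedge V$ of translations.

A state of $n$ particles is given by the holonomies $M_1,\dots,M_n\in G$ around the punctures. We write $L_j=M_1\cdots M_j$. One more puncture, representing the reference system, carries $L_n^{-1}$. If it is absent one imposes $L_n=1$. Gauge transformations conjugate all the $M_i$ simultaneously. The holonomy of a particle of mass $m$ and spin $s$ is conjugate to
\begin{equation}\label{class}
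\exp\beta\left(m\ell\,T_{04}+s\,T_{23}\right)=\exp\left(\frac{2m}{\kappa}\,T_{04}+\beta s\,T_{23}\right),\qquad \kappa\equiv\frac2{\beta\ell}.
\end{equation}
We use the same formula to define the mass and spin of a \emph{block} $M_{i+1}\cdots M_j$ of consecutive particles. By the flat limit we mean $\beta\to0$ at fixed $\kappa$, so that $\ell\to\infty$.

For a function $f$ of the holonomies define gradients by
\[
\la\nabla_if,Y\ra=\tfrac{d}{dt}f(\dots e^{tY}M_i\dots)\big|_{t=0},\qquad
\la\nabla'_if,Y\ra=\tfrac{d}{dt}f(\dots M_ie^{tY}\dots)\big|_{t=0}.
\]
Then $\nabla_if=\Ad_{M_i}\nabla'_if$, and $\delta_if=\nabla_if-\nabla'_if$ is the gradient with respect to conjugation of $M_i$. Gauge invariant functions satisfy $\delta f\equiv\sum_i\delta_if=0$. The only result on Chern--Simons theory that we need is that their Poisson bracket is \cite{FR,AKM}
\begin{align}
\{f,g\}={}&\frac\beta2\sum_i\Big(\la\nabla_if,\nabla'_ig\ra-\la\nabla'_if,\nabla_ig\ra\Big)\nonumber\\
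&-\frac\beta2\sum_{i<j}\Big(\la\delta_if,\delta_jg\ra-\la\delta_jf,\delta_ig\ra\Big).\label{br0}
\end{align}
The normalization is such that for $M_i=e^{\beta K_i}$ and $\beta\to0$ at fixed $K_i$, each charge $K_i$ has the standard bracket $\la K_i,[df,dg]\ra$. Other trace conventions multiply $\beta$ by a number.

The divergence mentioned in the introduction is visible in the second line of (\ref{br0}). A translation by $x$ is generated by $x^\mu T_{\mu4}/\ell$. The positions of two different particles therefore have a bracket of order $\beta\ell^2=2\ell/\kappa$.

\section{Real Gauss decomposition and decoupling of the particles}

Let us introduce the generators
\[
H=T_{04},\qquad E_k=T_{k4}-T_{k0},\qquad R_k=-\tfrac12\epsilon_{klq}T_{lq},\qquad k,l,q=1,2,3,
\]
which satisfy $[H,E_k]=-E_k$, $[H,R_k]=0$ and $[R_k,E_l]=\epsilon_{klq}E_q$. They span subalgebras $\fa$, $\fn$ and $\fm=\so(3)$ respectively. With $\fb=\sigma\fn$ we have
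\[
\so(4,1)=\fn\oplus\fa\oplus\fm\oplus\fb,
\]
and we denote the projections by $P_\fn,P_\fa,P_\fm,P_{\fb}$. With respect to $\la\,,\ra$ the projections $P_\fa$ and $P_\fm$ are symmetric, while $P_\fn^T=P_{\fb}$. The algebra of the group $AN$ is $\fs=\fa\oplus\fn$, and $\fs^\perp=\fm\oplus\fn$.

The product map $N\times\SO(3)\times A\times\bar N\to G$ is a diffeomorphism onto an open dense set, the big Bruhat cell \cite{Knapp}. Taking the square root of the $A$ factor, we can write each element of this cell uniquely as
\begin{equation}\label{gauss}
M=uv^{-1},\qquad u=wb,\quad v=\sigma(b),\qquad b\in AN,\quad w\in\SO(3)\ltimes N.
\end{equation}
The pairs $(u,v)$ are exactly those with $u\in\SO(3)AN$ and $v\in A\bar N$ whose $A$ factors are mutually inverse. They form a group under componentwise multiplication, which we call $G^*$.

Now put
\[
\rho=P_\fn-P_{\fb},\qquad r_\pm=\tfrac12(\rho\pm1),
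\]
so that $r_+=P_\fn+\frac12(P_\fa+P_\fm)$, $r_-=-P_{\fb}-\frac12(P_\fa+P_\fm)$ and $r_-^T=-r_+$. The operator $\rho$ is the $r$-matrix of \cite{BGH} with its imaginary term left out. We add $\frac\beta2\la\rho\,\delta f,\delta g\ra$ to (\ref{br0}), which does not change the bracket of gauge invariant functions. Using $\la\nabla_if,\nabla_ig\ra=\la\nabla'_if,\nabla'_ig\ra$ we get
\begin{equation}\label{br}
\{f,g\}=\beta\sum_i\la Z_if,\delta_ig\ra+\beta\sum_{i<j}\Big(\la r_-\delta_if,\delta_jg\ra-\la r_-\delta_ig,\delta_jf\ra\Big),
\end{equation}
where $Z_if=r_-\nabla_if-r_+\nabla'_if$. From now on $\{\,,\}$ means (\ref{br}). We will not need the Jacobi identity for non-invariant functions, so the Yang--Baxter equation is not required.

On the open dense set where all $L_j$ lie in the big cell, define new holonomies recursively by
\begin{equation}\label{dec}
\tilde M_j=V_{j-1}^{-1}M_jV_{j-1}=u_jv_j^{-1},\qquad V_j=v_1\cdots v_j,\quad V_0=1.
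\end{equation}
Since $M_j=V_{j-1}u_jV_j^{-1}$, products telescope:
\begin{equation}\label{block}
M_{i+1}\cdots M_j=V_i\,(u_{i+1}\cdots u_j)(v_{i+1}\cdots v_j)^{-1}\,V_i^{-1}.
\end{equation}
Thus blocks are composed by multiplication in $G^*$, and (\ref{dec}) identifies this open set with $(G^*)^n$. The result of this section is the following.

\medskip\noindent
{\bf (A)} \emph{For every $\beta$, with all gradients taken with respect to the $\tilde M_i$,}
\begin{equation}\label{A}
\{f,g\}=\beta\sum_i\la Z_if,\delta_ig\ra-\frac\beta2\sum_{i<j}\Big(\la P_\fm\delta_if,\delta_jg\ra-\la P_\fm\delta_ig,\delta_jf\ra\Big).
\end{equation}

\medskip
To prove it, we first split off particle 1. Write $M_1=uv^{-1}$ and $M_j'=v^{-1}M_jv$ for $j>1$. Let $f$ depend on $M_1$ only, and consider its flow $\dot g=\{f,g\}$. By (\ref{br}),
\[
\dot M_1=\beta[Z_1f,M_1],\qquad \dot M_j=\beta[r_-\delta_1f,M_j].
\]
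We have $Z_1f=r_+\delta_1f-\nabla_1f=r_-\delta_1f-\nabla_1'f$ and $(\nabla_1f)M_1=M_1\nabla'_1f$. Hence $\dot M_1=\beta(r_+\delta_1f)M_1-\beta M_1(r_-\delta_1f)$. This is solved by
\[
\dot u=\beta(r_+\delta_1f)\,u+\tfrac\beta2\,u\,P_\fm\delta_1f,\qquad
\dot v=\beta(r_-\delta_1f)\,v+\tfrac\beta2\,v\,P_\fm\delta_1f.
\]
The last terms cancel the $\fm$ component of $\dot vv^{-1}$, so this motion is tangent to $G^*$. It follows that $\dot M'_j=-\frac\beta2[P_\fm\delta_1f,M_j']$. If $g$ depends only on the $M'_j$, and $\psi$ is its gradient with respect to their simultaneous conjugation, we obtain
\begin{equation}\label{cross}
\{f,g\}=-\tfrac\beta2\la P_\fm\delta_1f,\psi\ra .
\end{equation}

Next let both $f$ and $g$ depend only on the $M'_j$, with such gradients $\varphi$ and $\psi$. We need their gradients in the original variables. Clearly $\sum_{j>1}\delta_jf=\Ad_v\varphi$. Under conjugation of $M_1$ by $Y$ we have
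\[
u^{-1}\dot u-v^{-1}\dot v=(\Ad_u^{-1}-\Ad_v^{-1})Y,
\]
and so $v^{-1}\dot v=-(P_{\fb}+\frac12P_\fa)(\Ad_u^{-1}-\Ad_v^{-1})Y$. Since $\dot M_j'=-[v^{-1}\dot v,M_j']$, this gives
\[
\delta_1f=(\Ad_u-\Ad_v)\Pi\varphi,\qquad \Pi=P_\fn+\tfrac12P_\fa,
\]
and likewise for $g$. Split each differential into its part along $M_1$ and the rest, $df=d_1f+d'f$. The bracket is the sum of three terms.
\begin{itemize}
\item The pair $(d_1f,dg)$ contributes (\ref{cross}). Here $P_\fm\delta_1f=-P_\fm\Ad_v\Pi\varphi$, because $\Ad_u\Pi\varphi\in\fs$.
\item The pair $(d'f,d_1g)$ contributes $-\beta\la r_-\delta_1g,\Ad_v\varphi\ra$.
\item The pair $(d'f,d'g)$ contributes the bracket (\ref{br0}) of the primed variables, since (\ref{br0}) is conjugation invariant, plus $\frac\beta2\la\rho\Ad_v\varphi,\Ad_v\psi\ra$.
\end{itemize}
The sum is the bracket (\ref{br}) of the $n-1$ primed variables plus $\frac\beta2c$, where
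\[
c=\la\Ad_v\Pi\varphi,P_\fm\psi\ra-\big\la\Ad_v\varphi,\;2r_-(\Ad_u-\Ad_v)\Pi\psi+\rho\Ad_v\psi\big\ra+\la\varphi,\rho\psi\ra .
\]
We claim that $c=0$. By linearity in $\psi$ there are three cases.

For $\psi\in\fn$ we have $\Pi\psi=\rho\psi=\psi$ and $r_-\Ad_u\psi=0$. Since $\rho-2r_-=1$, we find $c=-\la\Ad_v\varphi,\Ad_v\psi\ra+\la\varphi,\psi\ra=0$.

For $\psi=H$ we have $\Ad_uH\in H+\fn$ and $\Ad_vH=H+y$ with $y\in\fb$. The second argument of the middle term is $y-y=0$, and the other two terms vanish.

For $\psi\in\fm\oplus\fb$ we have $\Pi\psi=0$, $\rho\psi=P_\fm\psi-\psi$ and $\rho\Ad_v\psi=P_\fm\psi-\Ad_v\psi$. Therefore $c=\la\varphi-\Ad_v(\varphi-\Pi\varphi),P_\fm\psi\ra$. This vanishes, because $\varphi-\Pi\varphi$ lies in $\fa\oplus\fm\oplus\fb$, where $\Ad_v$ acts trivially modulo $\fb$.

The primed variables thus have the bracket (\ref{br}) among themselves, and we can repeat the argument for $M_2'$, and so on. Conjugation by $\SO(3)$ preserves the decomposition (\ref{gauss}). The later changes of variables therefore commute with rotations, and the terms (\ref{cross}) keep their form. This proves (A).

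\section{Flat limit and appearance of $\kappa$-Poincar\'e symmetry}

For each particle we parameterize the factors in (\ref{gauss}) as
\begin{equation}\label{param}
b=e^{p_kE_k/\kappa}\,e^{p_0H/\kappa},\qquad w=e^{\beta\xi},\qquad \xi=-J_kR_k-N_kE_k\in\fs^\perp .
\end{equation}
These are good coordinates as long as $\beta|\vec J|<\pi$. The vector $X=be_4$ has components
\begin{equation}\label{X}
X^0=\sinh\frac{p_0}\kappa+\frac{\vec p^{\,2}}{2\kappa^2}e^{p_0/\kappa},\quad
X^k=\frac{p_k}\kappa e^{p_0/\kappa},\quad
X^4=\cosh\frac{p_0}\kappa-\frac{\vec p^{\,2}}{2\kappa^2}e^{p_0/\kappa}.
\end{equation}
It runs over the half $X^0+X^4>0$ of de Sitter space, the familiar momentum space of Doubly Special Relativity \cite{KN}. Since $b\,\sigma(b)^{-1}=I_XI$, the holonomy takes the form
\begin{equation}\label{MX}
\tilde M=e^{\beta\xi}\,I_XI .
\end{equation}
We can now state the main result.

\medskip\noindent
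{\bf (B)} \emph{In the coordinates (\ref{param}) the bracket is smooth in $\beta$ at $\beta=0$. Up to terms of order $\beta$, uniformly on compact sets, the following holds. The variables of different particles commute. Those of each particle satisfy $\{p_\mu,p_\nu\}=\{J_k,p_0\}=0$ and}
\begin{gather}
\{J_k,J_l\}=\epsilon_{klq}J_q,\qquad\{J_k,N_l\}=\epsilon_{klq}N_q,\qquad\{N_k,N_l\}=-\epsilon_{klq}J_q,\nonumber\\
\{J_k,p_l\}=\epsilon_{klq}p_q,\qquad\{N_k,p_0\}=p_k,\label{kP}\\
\{N_k,p_l\}=\delta_{kl}\left(\frac\kappa2\left(1-e^{-2p_0/\kappa}\right)+\frac{\vec p^{\,2}}{2\kappa}\right)-\frac{p_kp_l}\kappa .\nonumber
\end{gather}
\emph{The charges of two adjacent blocks are composed according to}
\begin{gather}
p_0=p_0'+p_0'',\qquad \vec p=\vec p\,'+e^{-p_0'/\kappa}\vec p\,'',\qquad \vec J=\vec J'+\vec J'',\nonumber\\
\vec N=\vec N'+e^{-p_0'/\kappa}\vec N''+\frac1\kappa\,\vec p\,'\times\vec J''.\label{cop}
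\end{gather}
\emph{Gauge transformations are generated by the ten total charges.}

\medskip
Equations (\ref{kP}) and (\ref{cop}) are the $\kappa$-Poincar\'e algebra and coproduct in the bicrossproduct basis \cite{MR}.

We begin with one particle. Its Hamiltonian flows are conjugations by $\beta Zf$, so we need to know how conjugation acts on $(X,\xi)$, and what $Zf$ is.

Consider conjugation by $C=Y+\beta W$, with $Y\in\so(3,1)$ and $W\in\fp$. Let $y=\dot bb^{-1}\in\fs$, and let $\tau$ denote conjugation by $I_X$. Differentiating (\ref{MX}) gives
\begin{align}
w^{-1}\dot w+(1-\tau)y&=\Ad_w^{-1}C-\tau\sigma C\nonumber\\
&=(1-\tau)Y+\beta\big([Y,\xi]+W+\tau W\big)+O(\beta^2).\label{lin}
\end{align}
The image of $1-\tau$ is $X\wedge V=\Ad_b\,\fp$, and $1-\tau$ maps $\fs$ isomorphically onto it. This space is complementary to $\fs^\perp$, which contains $w^{-1}\dot w=\beta\dot\xi+O(\beta^2)$. Projecting (\ref{lin}) on the two spaces, we see that $\dot X$ and $\dot\xi$ are smooth in $\beta$. At $\beta=0$,
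\begin{equation}\label{act}
\dot X=YX,\qquad \dot\xi\equiv[Y,\xi]+2W\quad\mbox{modulo }X\wedge V .
\end{equation}

To find $Zf$, take $(Y_+,Y_-)$ in the Lie algebra of $G^*$. The derivative of $f$ along $(u,v)\to(e^{tY_+}u,e^{tY_-}v)$ is $\dot f=\la\nabla f,Y_+\ra-\la\nabla'f,Y_-\ra$. The $\fa$ components of $Y_\pm$ are opposite, and $Y_-$ has no $\fm$ component. The explicit form of $r_\pm$ then gives
\begin{equation}\label{Z}
\la Zf,Y_+-Y_-\ra=-\dot f+\tfrac12\la\delta f,P_\fm Y_+\ra .
\end{equation}
Let $f(X,\xi)$ be independent of $\beta$, and write $\beta Zf=Y_f+\beta W_f$ with $Y_f\in\so(3,1)$ and $W_f\in\fp$. We use (\ref{Z}) twice.

First take $(Y_+,Y_-)=(y,\sigma y)$ with $y\in\fs$. This motion is $\dot X=yX$, $\dot\xi=[y,\xi]$. Calling the derivative along it $D_y$, we get exactly
\begin{equation}\label{W}
2\la W_f,y\ra=-D_yf .
\end{equation}
Then take $(Y_+,Y_-)=(z,0)$ with $z\in\fs^\perp$. Now $\dot X=0$ and $\beta\dot\xi=z+O(\beta)$. The last term of (\ref{Z}) is a derivative along a rotation of the vectors $\vec p,\vec J,\vec N$, and does not depend on $\beta$. Hence
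\begin{equation}\label{Y}
\la Y_f,z\ra=-\tfrac{d}{dt}f(X,\xi+tz)\big|_{t=0}+O(\beta).
\end{equation}
The form $\la\,,\ra$ makes $\fp$ dual to $\fs$ and $\so(3,1)$ dual to $\fs^\perp$. So (\ref{W}) and (\ref{Y}) determine $W_f$ and $Y_f$ as smooth functions of $\beta$. Together with (\ref{act}) this proves that the one particle bracket is smooth.

Let us evaluate it at $\beta=0$. If $f$ depends only on $X$, then $Y_f=0$, so momenta commute. If $f=\la\xi,Y\ra$ with $Y\in\so(3,1)$, then $Y_f=-Y$, and
\begin{equation}\label{JX}
\{\la\xi,Y\ra,X\}=-YX .
\end{equation}
For another Lorentz generator $Y'$, choose $y'\in\fs$ with $y'X=Y'X$. Then $Y'-y'$ is orthogonal to $X\wedge V$, and $y'$ is orthogonal to $\dot\xi$. Using (\ref{act}) and (\ref{W}) we find
\begin{align}
\{\la\xi,Y\ra,\la\xi,Y'\ra\}&=\la-[Y,\xi]+2W_f,\;Y'-y'\ra\nonumber\\
&=\la\xi,[Y,Y']\ra+\la[Y,\xi],y'\ra+\la[y',\xi],Y\ra=\la\xi,[Y,Y']\ra .\label{JJ}
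\end{align}
Since $J_k=\la\xi,R_k\ra$ and $N_k=\la\xi,T_{k0}\ra$, this is the first line of (\ref{kP}). Equation (\ref{JX}) says that $\vec X$ is a vector under rotations, and that
\[
\{N_k,X^0\}=X^k,\qquad\{N_k,X^l\}=\delta_{kl}X^0,\qquad\{N_k,X^4\}=0 .
\]
Substituting $e^{p_0/\kappa}=X^0+X^4$ and $p_l=\kappa X^l/(X^0+X^4)$ gives the rest of (\ref{kP}).

We turn to several particles. The second sum in (\ref{A}) contains only derivatives along rotations, which are independent of $\beta$. It is therefore of order $\beta$, and different particles commute in the limit. Multiplication in $G^*$ reads $b=b'b''$ and $w=w'\,b'w''b'^{-1}$, so
\[
\xi=\xi'+\Ad_{b'}\xi''+O(\beta).
\]
With $\Ad_bE_k=e^{-p_0/\kappa}E_k$ and $\Ad_bR_k=R_k-\epsilon_{klq}\,p_lE_q/\kappa$, this is (\ref{cop}).

It remains to identify the gauge transformations. Let $F$ be a function of the total holonomy $L_n$. In the original variables $\nabla_i'F=\nabla_{i+1}F$, so the coefficient of $\delta_jg$ in (\ref{br}) telescopes:
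\[
Z_jF+r_-\sum_{i<j}\delta_iF+r_+\sum_{i>j}\delta_iF=r_-\nabla_1F-r_+\nabla_n'F=ZF .
\]
Thus $\{F,g\}=\beta\la ZF,\delta g\ra$ exactly, and $F$ generates the gauge transformation $Y_F+\beta W_F$. At $\beta=0$, by (\ref{W}) and (\ref{Y}), the six Lorentz charges give a basis of $Y_F$. The four momenta give $Y_F=0$ and a basis of $W_F$. For small $\beta$ the ten charges of $L_n$ therefore generate all infinitesimal gauge transformations. This completes the proof of (B).

The physical phase space converges as well. Take a point at which the ten limiting vector fields are independent, and a small slice transversal to them. It stays transversal for small $\beta$. A function on the slice extends locally to a gauge invariant function which is smooth in $\beta$. The bracket on the moduli space thus tends to the bracket of $\kappa$-Poincar\'e invariants of $n$ particles. The condition $L_n=1$, if imposed, becomes the vanishing of the total charges.

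Finally let us compare the Casimirs. For $X^4>1$ the matrix $I_XI$ is a boost of rapidity $2\,\mathrm{arccosh}X^4$ in the plane of $X$ and $e_4$. It is the identity on the orthogonal Euclidean 3-space $\mathcal E$. By first order perturbation theory for eigenvalues, (\ref{MX}) is conjugate to (\ref{class}) with
\begin{equation}\label{cas}
\cosh\frac m\kappa=\cosh\frac{p_0}\kappa-\frac{\vec p^{\,2}}{2\kappa^2}e^{p_0/\kappa}+O(\beta),\qquad |s|=|\xi_{\mathcal E}|+O(\beta),
\end{equation}
where $\xi_{\mathcal E}$ is the component of the bivector $\xi$ in $\mathcal E\wedge\mathcal E$. The first equation is the $\kappa$-deformed mass shell. The number $|\xi_{\mathcal E}|$ is invariant under (\ref{act}) and equals $|\vec J|$ for $\vec p=0$, so it is the $\kappa$-Poincar\'e spin.

\section{Finite spins and uniqueness of the flat limit}

The limit (B) magnifies a neighbourhood of the configurations with all $\xi_i=0$. For these
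\begin{equation}\label{poly}
L_j=I_{X_j}I,\qquad X_j=b_1\cdots b_j\,e_4 ,
\end{equation}
so they are polygons in de Sitter space with vertices $X_0=e_4,X_1,\dots,X_n$. One may worry that $\kappa$-Poincar\'e symmetry was put in by selecting this neighbourhood.

There is a gauge invariant way to say that a system fits in a region small compared with $\ell$. Its subsystems should have finite angular momentum, whereas a generic holonomy has spin of order $1/\beta=\kappa\ell/2$. By (\ref{block}) and (\ref{cas}), bounded coordinates give bounded spins to all massive blocks. We now prove the converse.

\medskip\noindent
{\bf (C)} \emph{Let $\beta\to0$ along a sequence, and let $M_1,\dots,M_n$ converge, $n\ge2$. Suppose that every block, including single particles, is conjugate to (\ref{class}) with a bounded spin and a mass tending to a positive limit. Suppose that in the limit the first two particles are above threshold, $m_{12}>m_1+m_2$. For $n\geq3$ suppose also that the limiting motion is not collinear, that is, the boost planes of $L_1,\dots,L_n$ do not lie in one three dimensional subspace of $V$. Then, after gauge transformations, the $b_i$ converge and the $\xi_i$ are bounded.}

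\medskip
We lift the holonomies to the Clifford algebra of $V$, where they have components of degree $0$, $2$ and $4$. Each block has two null eigenvectors whose eigenvalues stay away from the unit circle, so its boost plane converges. On the orthogonal space it is a rotation by an angle $O(\beta)$. Its lift is therefore a pure boost up to $O(\beta)$, and its degree 4 component is $O(\beta)$. In particular
\[
L_j=\pm\left(\cosh\theta_j+a_j\sinh\theta_j\right)+O(\beta),
\]
where $a_j$ is the unit bivector of the boost plane $\pi_j$, and $\kappa\theta_j$ is the mass of $L_j$. For $i<j$ the product $L_i^{-1}L_j$ is a block too. Its degree 4 component is $\pm\sinh\theta_i\sinh\theta_j\;a_i\wedge a_j+O(\beta)$. Hence
\begin{equation}\label{wedge}
a_i\wedge a_j=O(\beta)\qquad\mbox{for all }i,j .
\end{equation}

Let us first examine the limiting planes. By (\ref{wedge}) any two of them have a common line. The scalar part of $M_2=L_1^{-1}L_2$ gives
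\[
\cosh\frac{m_2}\kappa=\big|\cosh\theta_1\cosh\theta_2-\la a_1,a_2\ra\sinh\theta_1\sinh\theta_2\big| .
\]
If $|\la a_1,a_2\ra|\le1$, this implies $m_2\ge|m_{12}-m_1|$, contrary to the assumption. So $|\la a_1,a_2\ra|>1$, and $\pi_1\ne\pi_2$. Let $x$ span their intersection, and write $a_i=x\wedge y_i$ for $i=1,2$. Then
\[
\la a_i,a_j\ra=(x\cdot y_i)(x\cdot y_j)-(x\cdot x)(y_i\cdot y_j).
\]
For null $x$ this would give $|\la a_1,a_2\ra|=1$. For timelike $x$ we could take $y_i\perp x$, and the Cauchy--Schwarz inequality would give $|\la a_1,a_2\ra|\le1$. Hence $x$ is spacelike.

For $n\ge3$ some plane $\pi_k$ is not contained in $\pi_1+\pi_2$. It meets this space in a single line, and it meets both $\pi_1$ and $\pi_2$, so it contains $x$. Write $a_k=x\wedge y_k$. The vectors $y_1,y_2,y_k$ are independent modulo $x$. A plane not containing $x$ would meet $\pi_1,\pi_2,\pi_k$ in three independent lines, which is impossible. Thus all the limiting planes contain $x$.

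Now we return to $\beta\neq0$ and estimate the rate. Write $a_1=x'\wedge y_1$ with $x'\to x$ and $y_1$ convergent. In the quotient $V/\pi_2$ the vector $y_1$ stays away from zero, and $x'\wedge y_1=O(\beta)$ by (\ref{wedge}). Subtracting a small multiple of $y_1$ from $x'$, we obtain a vector $\hat x\in\pi_1$ which tends to $x$ and lies within $O(\beta)$ of $\pi_2$. For every $j$ write
\[
a_j=(\hat x+z_j)\wedge y_j ,
\]
with $y_j$ convergent, and with $z_j\to0$ orthogonal to $\hat x$ and $y_j$ in an auxiliary Euclidean metric. Then $z_1=0$ and $z_2=O(\beta)$.

Whenever $z_i=O(\beta)$, equation (\ref{wedge}) gives $\hat x\wedge y_j\wedge y_i\wedge z_j=O(\beta)$. Suppose this holds for two indices $i,i'$ such that $x,y_j,y_i,y_{i'}$ are independent in the limit. Modulo $\hat x$ and $y_j$, the vector $z_j$ is then within $O(\beta)$ of two different lines, so $z_j=O(\beta)$. We apply this first to $j=k$ with the indices $1,2$. For any other $j$, two of the indices $1,2,k$ have the required independence. Hence $z_j=O(\beta)$ for all $j$.

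A convergent gauge transformation takes the normalized $\hat x$ to $e_4$. Every $L_j$ is then within $O(\beta)$ of a boost in a plane containing $e_4$, that is,
\[
L_j=I_{X_j}I+O(\beta)
\]
with convergent $X_j$. By a fixed Lorentz transformation we arrange that $X_j^0+X_j^4\ne0$ in the limit for all $j$. Since $I_{-X}=I_X$, we may take these numbers positive.\footnote{This change of sign can put a momentum on the branch $X^4=-\cosh(m/\kappa)$ of the mass shell. The holonomy depends on $X$ only up to sign.} The limit of $L_j$ now lies in the big cell and has $w=1$. As the decomposition (\ref{gauss}) is smooth, $L_j=\Omega_jB_j\sigma(B_j)^{-1}$ with convergent $B_j\in AN$ and $\Omega_j=1+O(\beta)$. With $B_0=\Omega_0=1$, equation (\ref{block}) gives
\[
b_j=B_{j-1}^{-1}B_j,\qquad e^{\beta\xi_j}=B_{j-1}^{-1}\,\Omega_{j-1}^{-1}\Omega_j\,B_{j-1}=1+O(\beta).
\]
This proves (C).

The same geometry explains why the law (\ref{cop}) depends on an ordering, although punctures on a sphere have none. The exchange of particles 2 and 3 acts as
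\[
(M_1,M_2,M_3)\to(M_1,M_3,M_3^{-1}M_2M_3)
\]
and turns $M_1M_3$ into a block. On the configuration (\ref{poly}) this product is conjugate to $I_{X_0}I_{X_1}I_{X_2}I_{X_3}$. Its lift has the degree 4 component $X_0\wedge X_1\wedge X_2\wedge X_3$, which is nonzero unless the three particles move collinearly. So the new block does not have bounded spin. The exchange takes a generic state out of the region described by (B), into the corresponding region for another system of loops.

\section{Quantum commutators and the scale of deformation}

Let us consider a smooth open part of the moduli space which meets the set of polygons (\ref{poly}). Its bracket is $\beta\{\,,\}_1$, with $\{\,,\}_1$ independent of $\beta$. A formal quantization is a star product for $\{\,,\}_1$, in powers of $\hbar\beta$. We assume that it is of Weyl type, so that the commutator is odd in $\hbar\beta$:
\[
f\star g-g\star f=i\hbar\beta\{f,g\}_1+O(\hbar^3\beta^3).
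\]

Consider the observables $F=f_0+f_1/\beta$, where $f_0$ and $f_1$ are smooth and $f_1$ vanishes on the polygons. In the coordinates (\ref{param}) they are smooth at $\beta=0$. Their limits $F^{(0)}$ are $\kappa$-Poincar\'e invariants, at most linear in the $\xi_i$. Wilson loops are of this type. Since $\sigma(L_j)=L_j^{-1}$ on the polygons, so are the differences
\[
\frac1\beta\Big(\tr\,\mathcal W(L_1,\dots,L_n)-\tr\,\mathcal W(L_1^{-1},\dots,L_n^{-1})\Big)
\]
for any word $\mathcal W$.

In the commutator of two such observables, each correction carries at least three powers of $\beta$ from the star product and at most two inverse powers from the observables. Its coefficient is a smooth function on the moduli space. Therefore, order by order in $\hbar$,
\begin{equation}\label{comm}
\lim_{\beta\to0}\,(F\star F'-F'\star F)=i\hbar\,\{F^{(0)},F'^{(0)}\}_\kappa ,
\end{equation}
where the right hand side is computed with (\ref{kP}). For these observables the $\kappa$-Poincar\'e commutators have no quantum corrections, whichever star product of Weyl type is used.

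Next we ask what is bounded by $\kappa$. On the shell (\ref{cas}) with $p_0>0$,
\[
\vec p^{\,2}=\kappa^2\left(1-2e^{-p_0/\kappa}\cosh\frac m\kappa+e^{-2p_0/\kappa}\right)<\kappa^2 .
\]
For two particles of positive energy we have $\cosh(m_{12}/\kappa)=(b_1^{-1}e_4)\cdot(b_2e_4)$. The first vector lies in the past of $e_4$ and the second in its future, so
\[
\cosh\frac{m_{12}}\kappa=\cosh\frac{m_1}\kappa\cosh\frac{m_2}\kappa+\sinh\frac{m_1}\kappa\sinh\frac{m_2}\kappa\cosh\chi ,
\]
where the relative rapidity $\chi$ is arbitrary. Thus spatial momentum is bounded, while the total mass takes every value from $m_1+m_2$ upwards. In Lorentzian signature the flat limit of the zero order theory has no maximal energy of the kind associated with collapse in $2+1$ dimensions.

The scale $\kappa=2/(\beta\ell)$ is of the order $\sqrt\Lambda/\beta$ anticipated in \cite{KS1}. It stays finite for $\Lambda\to0$ only if $\beta\propto\sqrt\Lambda$, which is the scaling singled out in \cite{ASS}. The calculation of \cite{KS2} was done with $\beta\propto\Lambda$. Then $\kappa\to\infty$, so the undeformed result found there agrees with ours. The conjugation (\ref{dec}) displaces a particle by about $\ell p/\kappa=\beta\ell^2p/2$, where $p$ is the momentum of the preceding particles. For $\beta\propto\Lambda$ this is a finite shift, of the kind used in \cite{KS2} to remove the interaction term. At fixed $\kappa$ it is of cosmological size, and cannot be seen by expanding all holonomies around one point.

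In terms of the gravitational constants (\ref{ab}),
\begin{equation}\label{scale}
\kappa=\frac{2\ell}{G_N}\,\frac{1+\gamma^2}\gamma\ \ge\ \frac{4\ell}{G_N}.
\end{equation}
At fixed $G_N$ and real $\gamma$, the deformation scale is therefore not the Planck mass. It is at least of the order of the mass at which a black hole horizon reaches the cosmological one.

\section{Discussion}

We have shown that the zero order theory has a flat limit with $\kappa$-Poincar\'e symmetry, and that under the assumptions of (C) it has no other. The proofs of (A), (\ref{JX}) and (\ref{JJ}) do not use the dimension, so they apply to $\SO(d,1)$ with the trace form for any $d\ge3$. For $d=3$ this is the non-gravitational Chern--Simons theory of \cite{MS}, whose flat limit is thus regular in the variables (\ref{dec}), (\ref{param}).

Several problems are left open. Statements (A), (B) and (C) concern the classical phase space, and (\ref{comm}) holds in formal quantization. We have not constructed a Hilbert space for the non-compact theory at finite $\beta$. The Euclidean theory is not covered either, since $\SO(5)$ has no real Gauss decomposition.

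The most important limitation is that we worked at $\alpha=0$. By (\ref{scale}), a particle with mass of order $\kappa$ has a Schwarzschild radius at least of order $\ell$, and there is no reason to expect the corrections in $\alpha$ to be small for it. Our results therefore do not imply that full four dimensional gravity has deformed symmetries. To decide this one has to insert the symmetry breaking term. In \cite{KS1} each insertion is represented by an additional Dirac string, and the decoupling (A), which holds for any number of punctures, could be a starting point for that calculation.

\end{document}
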